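\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mc}{M^{\mathrm{comb}}_{g,m,G,X}}

\begin{document}
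\title{Stable homology of necklace Lie algebras by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ginzburg and Schedler which
expresses the primitive stable homology of the necklace Lie algebra of a
quiver in terms of ribbon graphs with labeled faces. The case of one
vertex is Kontsevich's theorem for the associative operad.

The proof rests on one identity between polarization operators. This
identity rewrites any Lie algebra cycle, up to a boundary, as a
combination of graphs. No invariant theory, complete reducibility or
spectral sequence is used.
\end{abstract}

The theorem is stated in Sect.~\ref{intro}, where we also compare our
method with the earlier ones. The proof has two steps. The first, in
Sect.~\ref{lie}, leads from Lie algebra homology to connected graphs and
contains the new argument. The second, in Sect.~\ref{conn}, sorts the
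connected graphs into the summands of the theorem.

\section{Necklace Lie algebras and their stable homology.}\label{intro}

\subsection{Kontsevich's theorem.}
Let $\kk$ be a field of characteristic zero. Consider the derivations of
the free associative $\kk$-algebra on $p_1,q_1,\ldots,p_n,q_n$ which
annihilate $\sum_r[p_r,q_r]$ and do not lower degree. Kontsevich
\cite{K} determined the primitive homology of this Lie algebra in the
limit $n\to\infty$. It consists of the primitive homology of
$\spp(2\infty)$ and the homology of a complex of ribbon graphs, and the
latter is the cohomology of moduli spaces of punctured curves. Here the
primitive homology $PH_*(\mathfrak g)$ of a Lie algebra $\mathfrak g$ is
the space of primitive elements of $H_*(\mathfrak g,\kk)$, for the
coproduct induced by the diagonal of $\mathfrak g$.

\subsection{The quiver version.}
Ginzburg and Schedler \cite{GS} extended this result to path algebras.
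Let $G$ be a finite undirected graph with vertex set $I$, possibly with
loops but without multiple edges. Adjacency in $G$ is denoted by
$i\sim j$. Take a quiver $Q$ with the same vertices and adjacencies, and
let $\infty Q$ have countably many copies of each arrow of $Q$. The
double of $\infty Q$ has, in addition, an opposite arrow $a^*$ for each
$a\in\infty Q$. We call the arrows of the double \textbf{letters}. Put
$\omega(a,a^*)=-\omega(a^*,a)=1$ for $a\in\infty Q$, and $\omega=0$ on
all other pairs of letters.

A \textbf{necklace} $[w]$ is a closed path $w$ in the double, taken up to
rotation. The necklaces of length at least two are a basis of the Lie
algebra $L_{\infty G}$, with bracket
\begin{equation}\label{bracket}
\{u,u'\}=\sum_{u=[aw],\ u'=[bw']}\omega(a,b)\,[ww'].
\end{equation}
The sum runs over a position in $u$ and a position in $u'$, each rotated
to the front. For a finite quiver, the same definition gives the Lie
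algebra of $\kk^I$-linear derivations of the doubled path algebra which
annihilate $\sum_a[a,a^*]$ and do not lower degree \cite{G,BLB}. Thus
$L_{\infty G}$ is the stable Lie algebra of \cite{GS}.

A ribbon graph is \textbf{labeled} if each face carries an element of $I$
and the labels on the two sides of every edge are adjacent in $G$. Let
$I^{(m)}$ be the set of $m$-element multisets in $I$. For
$X\in I^{(m)}$, let $\Mc$ be the space of connected labeled ribbon graphs
of genus $g$ with positive edge lengths, all valences at least three,
faces numbered $1,\ldots,m$, and multiset of labels $X$. Its topology is
recalled in Sect.~\ref{end}. The group $\Sigma_m$ acts by renumbering the
faces, and we put
\begin{equation}\label{hc}
H_c^*(\Mc/\Sigma_m,\sgn):=
\bigl(H_c^*(\Mc,\kk)\otimes\sgn\bigr)^{\Sigma_m},
\end{equation}
where $H_c^*$ is compactly supported cohomology. We will prove the
following result, which is \cite[Theorem 1.2.3]{GS}.

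\begin{thm}\label{main}
For every $G$ and every $k$,
\begin{multline*}
PH_k(L_{\infty G})\cong\bigoplus_{i\sim i}PH_k(\spp(2\infty))\ \oplus
\bigoplus_{\{i,j\}:\ i\sim j,\ i\neq j}PH_k(\gl(\infty))\\
\oplus\bigoplus_{\substack{g\geq0,\ m\geq1\\ 2-2g-m<0}}\
\bigoplus_{X\in I^{(m)}}H_c^{2g-2+m+k}(\Mc/\Sigma_m,\sgn).
\end{multline*}
\end{thm}

\begin{rem}
In \cite{GS} the group \eqref{hc} is written $H_c^*(\Mc)$. The quotient
by $\Sigma_m$ is prescribed there in the text before the theorem, and the
group is computed by a complex $RG^{g,m,G,X}$ of graphs equipped with an
orientation of $\R^{\text{edges}}\oplus\R^{\text{faces}}$. Our proof
arrives at the same complex, and the faces account for the character
$\sgn$. We display this character because it matters. If $G$ is a single
loop and $(g,m)=(0,3)$, the space is $\R_{>0}^3$ and the complex has
one-dimensional homology, whereas $H_c^*(\R^3_{>0}/\Sigma_3,\kk)=0$.
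\end{rem}

\subsection{Earlier proofs and polarization.}
The proof in \cite{GS} follows \cite{K} and the detailed account of
Conant and Vogtmann \cite{CV}. It begins with finitely many arrows and
uses complete reducibility to pass to the invariants of the quadratic
necklaces. The fundamental theorems of invariant theory for $\spp$ and
$\gl$ then describe these invariants by graphs. One compares
differentials, passes to the limit, and removes bivalent vertices by a
spectral sequence.

The shortest treatment of a theorem of this type known to us is
Hamilton's \cite{H}, written for commutative graphs and relative
homology. It simplifies the comparison of differentials by using
coinvariants. It still relies on invariant theory, and the passage to
absolute homology indicated there uses the Hochschild--Serre spectral
sequence and a vanishing theorem for simple Lie algebras. For a recent
approach through Brauer categories, see \cite{P}.

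We work with infinitely many letters from the start, so that there are
always letters which a given cycle does not use. Two quadratic necklaces,
applied in succession, move a dual pair of letters of the cycle to an
unused pair (Lemma~\ref{pol}). Since a Lie algebra acts by zero on its
homology, the sum of these moves only multiplies the class of the cycle
by a positive integer. After repeating this, every letter in a monomial
has exactly one dual partner, and such a monomial is a graph. This
computation replaces all of the representation theory above, and it
treats loops and other edges of $G$ alike.

Several ingredients are borrowed. The map $\Phi$ below is the usual sum
over pairings \cite{K,CV,H}. Monomials with a separate pair of letters
for each edge appear in \cite{H}. Conant, Kassabov and Vogtmann
\cite{CKV} cut edges and give them unused labels to prove that their
trace map is stably injective on homology; our maps $\Psi_S$ are of this
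kind. Polarization operators are classical \cite{W}. For the related
Loday--Quillen--Tsygan theorem, a proof without invariant theory is
credited to Aboughazi and Ogle in the introduction to \cite{Ka}. The
results of Sect.~\ref{conn} are known from \cite{K,CV,GS}. We prove them
for completeness, turning Kontsevich's spectral sequence into an explicit
homotopy. What we have not found in the literature is
Proposition~\ref{key} and its proof by Lemma~\ref{pol}.

\subsection{Organization of the article.}
In Sections~\ref{ce} and \ref{rg} we recall the two complexes to be
compared. Section~\ref{maps} defines maps between them,
Section~\ref{qis} shows that $\Phi$ is a quasi-isomorphism, and
Section~\ref{prim} takes primitive elements. Orientations and bivalent
vertices are treated in Sections~\ref{ors} and \ref{biv}, and the proof
ends in Section~\ref{end}. The $A_\infty$ construction and the Moyal
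quantization of \cite{GS} are not considered here.

\begin{ntn}
Replacing $(a,a^*)$ by $(a^*,-a)$ reverses an arrow of $\infty Q$ and
preserves $\omega$. We may therefore assume that, for each \emph{ordered}
pair $i\sim j$, the arrows of $\infty Q$ from $i$ to $j$ form an infinite
sequence $p_{ij}^1,p_{ij}^2,\ldots$. Put $q_{ji}^r=(p_{ij}^r)^*$. The
letters $p^r_{ij}$ and $q^r_{ij}$ have \textbf{type} $(i,j)$ and
\textbf{level} $r$. We drop the subscripts when the type is clear.
\end{ntn}

\section{From necklaces to ribbon graphs}\label{lie}

\subsection{Reminder on the standard complex.}\label{ce}
The homology of $L_{\infty G}$ is that of $C=\Lambda L_{\infty G}$, with
differential
\begin{equation}\label{dce}
d(u_1\wedge\cdots\wedge u_k)=\sum_{s<t}(-1)^{s+t+1}\{u_s,u_t\}\wedge
u_1\wedge\cdots\widehat{u_s}\cdots\widehat{u_t}\cdots\wedge u_k.
\end{equation}
A \textbf{monomial} is a wedge product $x$ of necklaces. We write $x_h$
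for the letter in position $h$ of $x$. The differential lowers the number
of letters by two.

The adjoint action of $\xi\in L_{\infty G}$ on $C$ satisfies Cartan's
formula, which is immediate from \eqref{dce}:
\begin{equation}\label{cartan}
\xi\cdot x=d(\xi\wedge x)+\xi\wedge dx.
\end{equation}
In particular, $\xi$ sends cycles to boundaries. By \eqref{bracket}, a
quadratic necklace $[bc]$ acts on a monomial by summing, over all
positions, the substitution
\begin{equation}\label{quad}
y\longmapsto\omega(b,y)\,c+\omega(c,y)\,b.
\end{equation}

\subsection{Reminder on labeled ribbon graphs.}\label{rg}
We describe a ribbon graph by a finite set of half-edges, a permutation
$\gamma$ of this set, and a \textbf{pairing} $\iota$, that is, an
involution without fixed points. The sets $V$, $E$, $F$ of vertices,
edges and faces are the sets of cycles of $\gamma$, $\iota$,
$\gamma\iota$.

A labeling amounts to giving each half-edge a type $(i,j)$, with
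$i\sim j$, subject to the following rule:
\begin{equation}\label{types}
\text{if $h$ has type $(i,j)$, then $\iota h$ has type $(j,i)$ and
$\gamma h$ has type $(j,\cdot\,)$.}
\end{equation}
Indeed, \eqref{types} makes the first entry of the type constant on each
face. Conversely, given a labeling, the labels of the faces containing
$h$ and $\iota h$ form a type satisfying \eqref{types}.

An \textbf{orientation} is given by ordering the vertices and directing
the edges. Transposing two vertices or reversing an edge changes its
sign. Let $R$ be spanned by the isomorphism classes of oriented labeled
ribbon graphs with all valences at least two, with opposite orientations
giving opposite vectors. Disconnected graphs and the empty graph are
allowed. The degree of a graph is its number of vertices.

Put $d\Gamma=\sum_e\Gamma/e$, the sum being over edges which are not
loops. Suppose that $e=(h,h')$ runs from the $s$-th vertex to the $t$-th,
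with $s<t$, and that these vertices are the cycles $(h\,w)$ and
$(h'\,w')$. Then $\Gamma/e$ is obtained by replacing them with the single
vertex $(w\,w')$, placing this vertex first, and multiplying by
$(-1)^{s+t+1}$. The remaining types and directions are kept.

\subsection{Definition of the maps $\Phi$ and $\Psi_S$.}\label{maps}
The positions of a monomial $x=u_1\wedge\cdots\wedge u_k$ can be regarded
as half-edges. The ordered vertices are $u_1,\ldots,u_k$, and the type of
a position is the type of its letter. A pairing $\iota$ of the positions,
with each pair directed, then gives an oriented ribbon graph
$\Gamma_\iota$.

\begin{defn}
The map $\Phi:C\to R$ is given by
\[
\Phi(x)=\sum_\iota\Bigl(\prod_{(h,h')\in\iota}\omega(x_h,x_{h'})\Bigr)
\Gamma_\iota ,
\]
where each pairing is taken once, with arbitrary directions.
\end{defn}

Reversing a pair changes the sign of both the product and the graph, so
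the directions are immaterial. The rule \eqref{types} holds whenever the
product is nonzero.

\begin{defn}
Let $S$ be a finite set of levels, and let $\Gamma\in R$ be an oriented
graph with at most $\#S$ edges. An \textbf{$S$-marking} $\mu$ of $\Gamma$
consists of a direction for each edge and an injection $E\to S$. On an
edge sent to $r$, write $p^r$ on the initial half and $q^r$ on the
terminal half, using the types of these half-edges. By \eqref{types},
each vertex becomes a necklace. Wedge these necklaces in any order, and
multiply by the sign which compares the orientation of $\Gamma$ with the
one given by this order and the directions of $\mu$. Call the result
$x(\Gamma,\mu)$. We define $\Psi_S(\Gamma)$ to be the average of
$x(\Gamma,\mu)$ over all $S$-markings.
\end{defn}

\begin{lemma}\label{chain}
We have $\Phi d=d\Phi$. On graphs with at most $\#S$ edges, we have
$\Phi\Psi_S=\Id$ and $d\Psi_S=\Psi_Sd$.
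\end{lemma}

\begin{proof}
A term of $\Phi(dx)$ is specified by positions $h$ in $u_s$ and $h'$ in
$u_t$, with $s<t$, and a pairing of the other positions. A term of
$d\Phi(x)$ is specified by a pairing of all positions and one pair
$(h,h')$ which is not a loop. These are the same data. In both cases the
term is the contracted graph, with the merged vertex first, multiplied by
$(-1)^{s+t+1}$ and by the values of $\omega$ on all the pairs.

In $x(\Gamma,\mu)$, the form $\omega$ is nonzero on two positions only if
they are the two halves of an edge. Hence $\Phi(x(\Gamma,\mu))=\Gamma$
and $dx(\Gamma,\mu)=\sum_e x(\Gamma/e,\mu|_{\Gamma/e})$. Every marking of
$\Gamma/e$ has the same number of extensions to $\Gamma$, so averaging
gives the last assertion.
\end{proof}

In particular, $\Phi$ is onto and $d^2=0$ on $R$.

\subsection{Proof that $\Phi$ is a quasi-isomorphism.}\label{qis}
Fix $N$. Call a letter \textbf{old} if its level is at most $N$, and call
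a position old if its letter is old. For $r>N$, define $T_r:C\to C$ by
\begin{equation}\label{T}
T_r\,x=\sum_{(h,h')}\omega(x_h,x_{h'})\,x^r_{hh'}.
\end{equation}
The sum is over ordered pairs of distinct old positions, and $x^r_{hh'}$
is obtained from $x$ by writing $p^r$ at $h$ and $q^r$ at $h'$, without
changing types.

For an old letter $a$ of type $(i,j)$, let $a'$ be the dual letter, with
its sign chosen so that $\omega(a,a')=1$. Put
\[
\xi_a=[p^r_{ij}\,a'],\qquad \eta_a=[a\,q^r_{ji}].
\]

\begin{lemma}\label{pol}
If a monomial $x$ has $\ell$ old positions and no letter of level $r$,
then
\[
\sum_{a\ \mathrm{old}}\eta_a\cdot(\xi_a\cdot x)=\ell\,x-T_r\,x.
\]
\end{lemma}

\begin{proof}
We use \eqref{quad}. Since $q^r_{ji}$ does not occur in $x$, the element
$\xi_a$ replaces one occurrence of $a$ by $-p^r_{ij}$, in all possible
ways. Next, $\eta_a$ either replaces this $p^r_{ij}$ by $-a$, or replaces
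another letter $y$ by $\omega(a,y)\,q^r_{ji}$. Therefore
\[
\eta_a\cdot(\xi_a\cdot x)=\sum_{h:\,x_h=a}
\Bigl(x-\sum_{h'\neq h}\omega(a,x_{h'})\,x^r_{hh'}\Bigr).
\]
Only old positions $h'$ contribute. Now sum over $a$.
\end{proof}

\begin{prop}\label{key}
Let $z\in C$ be a cycle whose monomials all have $\ell$ letters, of
levels at most $N$. If $\ell$ is odd, then $z$ is a boundary. If
$\ell=2n$, then $z$ is homologous to $\Psi_S\Phi(z)$, where
$S=\{N+1,\ldots,N+n\}$.
\end{prop}

\begin{proof}
Put $z_0=z$ and $z_{s+1}=T_{N+s+1}\,z_s$. The monomials of $z_s$ have
$\ell-2s$ old positions and no letter of level above $N+s$. By
Lemma~\ref{pol}, formula \eqref{cartan} and induction, $z_{s+1}$ is a
cycle homologous to $(\ell-2s)\,z_s$.

If $\ell=2n+1$, then $z_{n+1}=0$, because the monomials of $z_n$ have
only one old position. Hence $\ell(\ell-2)\cdots1\cdot z$ is a boundary.

If $\ell=2n$, then $z_n$ is homologous to $2^nn!\,z$. For a monomial $x$
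of $z$, formula \eqref{T} expresses $T_{N+n}\cdots T_{N+1}x$ as a sum
over sequences of $n$ disjoint ordered pairs of positions. Such a
sequence is a pairing $\iota$ together with an $S$-marking $\mu$. If we
direct $\iota$ by $\mu$, the corresponding term is
$\bigl(\prod\omega(x_h,x_{h'})\bigr)\,x(\Gamma_\iota,\mu)$. Each pairing
has $2^nn!$ markings, so $z_n=2^nn!\,\Psi_S\Phi(z)$.
\end{proof}

\begin{cor}\label{iso}
The map $\Phi$ induces an isomorphism $H_*(L_{\infty G})\cong H_*(R)$.
\end{cor}

\begin{proof}
By Lemma~\ref{chain}, a cycle $c\in R$ is the image of the cycle
$\Psi_S(c)$ for large $S$. This proves surjectivity.

Suppose that $z\in C$ is a cycle and $\Phi(z)=dc$. Subtracting
$d\Psi_S(c)$ from $z$, for large $S$, we may assume that $\Phi(z)=0$.
Each component of $z$ with a fixed number of letters is then a cycle
annihilated by $\Phi$. By Proposition~\ref{key}, it is a boundary.
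\end{proof}

\subsection{Primitive elements.}\label{prim}
For $i\sim j$, let $L_{ij}=L_{ji}$ be the subalgebra spanned by the
necklaces $[bc]$ with $b$ of type $(i,j)$. It acts by \eqref{quad} on the
span $W$ of the letters of type $(i,j)$. For $i=j$, this action is the
standard isomorphism $L_{ii}=\Sym^2W\cong\spp(2\infty)$. For $i\neq j$,
the necklaces act as the matrix units, up to sign, so
$L_{ij}\cong\gl(\infty)$.

Let $R_{ij}\subset R$ be spanned by the disjoint unions of polygons whose
two faces are labeled $i$ and $j$. A superscript $c$ will denote the
subcomplex spanned by nonempty connected graphs.

\begin{cor}\label{ph}
We have $PH_*(L_{\infty G})\cong H_*(R^c)$ and
$PH_*(L_{ij})\cong H_*(R^c_{ij})$.
\end{cor}

\begin{proof}
Disjoint union identifies the complex $R$ with the graded symmetric
algebra $\Sym(R^c)$. Give it the coproduct $\Delta$ which distributes the
components of a graph between two tensor factors in all ways. The
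coproduct of $C$ does the same with the necklaces of a monomial, and in
both cases the sign is that of the shuffle of the vertices. Both
$\Delta\Phi(x)$ and $(\Phi\otimes\Phi)\Delta(x)$ are then the sum over a
division of the necklaces of $x$ into two groups and a pairing which does
not join the groups. So $\Phi$ is a map of coalgebras.

In characteristic zero, homology commutes with tensor products and with
coinvariants of finite groups. Hence
$H_*(L_{\infty G})\cong\Sym H_*(R^c)$ as coalgebras, and the primitive
part of the latter is $H_*(R^c)$.

The maps $\Phi$ and $\Psi_S$ restrict to maps between $\Lambda L_{ij}$
and $R_{ij}$. For $x\in\Lambda L_{ij}$, only letters $a$ of type $(i,j)$
or $(j,i)$ contribute to Lemma~\ref{pol}, and for these
$\xi_a,\eta_a\in L_{ij}$. Thus Proposition~\ref{key},
Corollary~\ref{iso} and the argument just given apply to $L_{ij}$ as
well.
\end{proof}

\section{The complex of connected graphs}\label{conn}

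Contracting an edge which is not a loop preserves the genus $g$, the $m$
faces, and their labels. For a connected graph,
\begin{equation}\label{euler}
2g-2+m=\#E-\#V=\tfrac12\sum_{v\in V}(\operatorname{valence}(v)-2).
\end{equation}
This number is zero for polygons and positive for all other graphs in
$R^c$. Writing $R^+$ for the span of the latter, we get a decomposition
of complexes
\begin{equation}\label{split}
R^c=R^+\oplus\bigoplus_{\{i,j\}:\ i\sim j}R^c_{ij}.
\end{equation}
It remains to compute the homology of $R^+$.

\subsection{Orientations.}\label{ors}
We first pass to the description of orientations which is suited to edge
lengths; compare \cite[Proposition 1]{CV}.

\begin{lemma}\label{or}
The orientations of a connected ribbon graph $\Gamma$ correspond
naturally to the orientations of $\R^E\oplus\R^F$. Under this
correspondence, contraction of $e$ takes $e\wedge o$ to $o$.
\end{lemma}

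\begin{proof}
Order the vertices $v_1,\ldots,v_k$ and direct the edges. Choose also
orderings $e_1,\ldots,e_n$ of $E$ and $f_1,\ldots,f_m$ of $F$. Filling
the faces with discs gives a closed oriented surface. Its space of real
cellular $1$-chains has the basis $e_1,\ldots,e_n$. It also has the basis
\begin{equation}\label{basis}
c_2,\ldots,c_k,\quad\partial f_2,\ldots,\partial f_m,\quad
\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g,
\end{equation}
where $\partial c_t=v_t-v_1$ and the cycles $\alpha_t,\beta_t$ represent
a symplectic basis of $H_1$. Indeed, the three groups are bases of chains
modulo cycles, of boundaries, and of cycles modulo boundaries. Let
$\delta$ be the sign of the determinant between the two bases. It does
not depend on the choice of $c_t,\alpha_t,\beta_t$, since a symplectic
matrix has determinant one.

The sign $\delta$ changes if we reverse an edge or transpose two edges,
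two vertices or two faces. For the transposition of $v_1$ and $v_2$, use
the chains $-c_2,c_3-c_2,\ldots,c_k-c_2$. For that of $f_1$ and $f_2$,
use $\sum_t\partial f_t=0$. The other adjacent transpositions just
exchange two basis vectors. Consequently
\[
\delta\;e_1\wedge\cdots\wedge e_n\wedge f_1\wedge\cdots\wedge f_m
\]
depends only on the orientation of $\Gamma$, and changes sign with it.

To contract $e$, we may assume that $e=e_1$ runs from $v_1$ to $v_2$, and
take $c_2=e_1$. Modulo $e_1$, the other vectors of \eqref{basis} form a
basis of the same kind for $\Gamma/e$, with the merged vertex first. So
$\delta$ is unchanged.
\end{proof}

From now on we use these orientations. As in \cite{GS}, let
$RG^{g,m,G,X}\subset R^+$ be the subcomplex of graphs of genus $g$, with
$m$ faces labeled by $X$ and all valences at least three. We continue to
grade it by the number of vertices.

\subsection{Bivalent vertices.}\label{biv}
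The vertices of valence at least three cut a graph in $R^+$ into paths,
which we call \textbf{strings}. A string is \textbf{long} if it has at
least two edges. Let $\lambda(\Gamma)$ be the number of long strings.

\begin{lemma}\label{tri}
The inclusion $\bigoplus_{g,m,X}RG^{g,m,G,X}\subset R^+$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $d=\sum_sd_s$, where $d_s$ contracts the edges of the string $s$.
If $s$ has consecutive edges $e_1,\ldots,e_l$, write the orientation as
$e_1\wedge\cdots\wedge e_l\wedge o$. Denote this oriented graph by
$\Gamma_l$, and let $l$ vary while $o$ and the rest of the graph stay
fixed. For $l\geq2$, no edge of $s$ is a loop, so
\[
d_s\Gamma_l=\sum_{t=1}^l(-1)^{t-1}\Gamma_{l-1}=
\begin{cases}\Gamma_{l-1},&l\text{ odd},\\ 0,&l\text{ even}.\end{cases}
\]
In particular $d_s\Gamma_2=0$. Contracting a string with one edge does
not affect the other strings. Hence $d$ preserves $\lambda$, and $R^+$ is
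the direct sum of the subcomplexes with fixed $\lambda$. The subcomplex
in the statement is the one with $\lambda=0$.

Put $\kappa_s\Gamma_l=\Gamma_{l+1}$ for even $l$, and
$\kappa_s\Gamma_l=0$ for odd $l$. This does not depend on the direction
in which $s$ is read, since for even $l$ the order-reversing permutations
of $l$ and of $l+1$ objects have the same sign. For a long string,
$d_s\kappa_s+\kappa_sd_s=\Id$. For $s'\neq s$, we have
$d_{s'}\kappa_s+\kappa_sd_{s'}=0$, because wedging with an edge of $s$
anticommutes with removing an edge of $s'$. Thus
$\kappa=\sum_s\kappa_s$ preserves $\lambda$ and satisfies
\[
(d\kappa+\kappa d)\,\Gamma=\lambda(\Gamma)\,\Gamma .
\]
The summands with $\lambda>0$ are therefore acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{end}
Fix $g,m,X$ with $2-2g-m<0$, and put $M=\Mc$. By \eqref{euler}, only
finitely many graphs $\Gamma$ with numbered faces occur in $M$. For each
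of them, let $\sigma_\Gamma\subset\R_{\geq0}^E$ consist of the length
functions whose zero edges form a forest. The space $M$ is the quotient
of $\bigsqcup_\Gamma\sigma_\Gamma$ obtained by contracting edges of
length zero and identifying isomorphic metric graphs. This amounts to
finitely many identifications between closed faces, so the maps
$\sigma_\Gamma\to M$ are proper.

\begin{lemma}\label{cells}
The finite-dimensional space $H_k(RG^{g,m,G,X})$ is dual to
\[
H_c^{2g-2+m+k}(M/\Sigma_m,\sgn).
\]
\end{lemma}

\begin{proof}
We use Borel--Moore homology, the dual of $H_c^*$. The graphs with at
most $n$ edges form a closed subspace $M_n$. The difference
$M_n\setminus M_{n-1}$ is the disjoint union of the spaces
$\R_{>0}^E/\Aut\Gamma$ with $\#E=n$. In characteristic zero, the homology
of such a space is $(\det\kk^E)_{\Aut\Gamma}$, concentrated in degree
$n$. As for a CW complex, these groups and the connecting maps form a
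complex which computes the homology of $M$.

This complex is spanned by graphs with numbered faces and an orientation
of $\R^E$. By naturality for $\sigma_\Gamma\to M$, the boundary of
$\Gamma$ is the sum of the oriented facets of $\sigma_\Gamma$. There is
one facet for each edge $e$ which is not a loop. With the inward normal
placed first, the orientation $e\wedge o$ induces the orientation $o$ on
it.

Now tensor with $\sgn$ and take $\Sigma_m$-coinvariants. This is an exact
operation, and it replaces the numbering of the faces by an orientation
of $\R^F$. By Lemma~\ref{or}, the resulting complex is $RG^{g,m,G,X}$.
Finally, a graph with $k$ vertices has $2g-2+m+k$ edges by \eqref{euler}.
\end{proof}

Corollary~\ref{ph}, the decomposition \eqref{split} and Lemma~\ref{tri}
give
\[
PH_k(L_{\infty G})\cong\bigoplus_{\{i,j\}:\ i\sim j}PH_k(L_{ij})\ \oplus
\bigoplus_{2-2g-m<0}\ \bigoplus_{X\in I^{(m)}}H_k(RG^{g,m,G,X}).
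\]
Here $L_{ii}\cong\spp(2\infty)$, and $L_{ij}\cong\gl(\infty)$ for
$i\neq j$. Lemma~\ref{cells} identifies the remaining summands, and
Theorem~\ref{main} follows. \qed

\begin{rem}
Corollary~\ref{ph} also evaluates the classical summands. Rotating a
$k$-gon by one step multiplies its orientation by $(-1)^{k-1}$. So only
odd $k$ occur in $R^c_{ij}$, and the differential vanishes. For
$i\neq j$, the rotations are the only automorphisms. For $i=j$, there are
also flips exchanging the two faces, which for odd $k$ act by
$(-1)^{k+(k-1)/2}$. Hence $PH_k(\spp(2\infty))=\kk$ for
$k\equiv3\pmod4$, $PH_k(\gl(\infty))=\kk$ for all odd $k$, and the other
groups vanish. The remark following the theorem in \cite{GS} lists only
the degrees $k\equiv3\pmod4$ for $\gl(\infty)$; this slip does not affect
the theorem.
\end{rem}

\end{document}
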